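# One Gibbs sweep: a short proof that exponential random graphs are mixtures of stochastic block models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eldan and Gross proved that an exponential random graph is close, in Hamming transportation distance, to a mixture of graphs with independent edges whose edge probabilities nearly solve the mean-field equation. We give a short, self-contained proof. We resample every edge once and read the resulting path both forwards and backwards. The main tool is the orthogonality of martingale differences. The proof covers all weights and improves the errors from $n^{15/16}$ to $n^{3/4}$, where $n$ is the number of possible edges. We also give a short proof of their block-model theorem.

## 1. Introduction

### 1.1 Setting

Let $n=\binom N2$. Number the pairs of vertices in $[N]$ as $1,\dots,n$, and identify graphs on $[N]$ with points of $\{0,1\}^n$. Let $H_1,\dots,H_\ell$ be simple graphs, where $H_r$ has $h_r\le N$ vertices and $m_r$ edges. Let $\beta_1,\dots,\beta_\ell$ be real weights, which may depend on $N$. The *subgraph-counting function* is

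$$
f(x)=N(N-1)\sum_{r}\beta_r\,\mathbb E\prod_{e\in E(H_r)}x_{\phi_r(e)},\qquad x\in[0,1]^n, \tag{1}
$$

where $\phi_r:V(H_r)\to[N]$ is a uniformly random injection. This is a multilinear polynomial. The *exponential random graph* has law $\nu(x)\propto e^{f(x)}$ on $\{0,1\}^n$.

Write $x^{j\to s}$ for $x$ with its $j$-th coordinate set to $s$, and put $\Delta_jg(x)=g(x^{j\to1})-g(x^{j\to0})$. In the normalization of [5], let

$$
\partial_if=\tfrac12\Delta_if,\qquad \nabla f=(\partial_if)_{i\le n},\qquad \Phi_i=\frac{1+\tanh\partial_if}{2},\qquad \Phi=(\Phi_i)_{i\le n}.
$$

For a graph $x$, the number $\Phi_i(x)=e^{\Delta_if(x)}/(1+e^{\Delta_if(x)})$ is the conditional probability under $\nu$ that edge $i$ is present, given the other coordinates of $x$. Since $\tanh$ is 1-Lipschitz,

$$
|\Phi_i(x)-\Phi_i(y)|\le\tfrac12|\partial_if(x)-\partial_if(y)|\qquad(x,y\in[0,1]^n). \tag{2}
$$

For $p\in[0,1]^n$, let $\mu_p$ be the product measure on $\{0,1\}^n$ with mean $p$. For a probability measure $\rho$ on $[0,1]^n$, let $\mu_\rho=\int\mu_p\,d\rho(p)$. Let $W(\mu,\mu')$ be the minimum of $\mathbb E\|X-Y\|_1$ over couplings of $X\sim\mu$ and $Y\sim\mu'$.

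Call $x\in\mathbb R^n$ a *block vector with $q$ communities* if $[N]$ can be partitioned into at most $q$ parts so that $x_{uv}$ depends only on the parts containing $u$ and $v$. If also $x\in[0,1]^n$, then $\mu_x$ is a stochastic block model.

### 1.2 Previous results

Put $C_\beta=\max\{12\sum_r|\beta_r|m_r^2,\ 2\}$ and

$$
\mathcal X_f=\bigl\{p\in[0,1]^n:\ \|p-\Phi(p)\|_1\le5000\,C_\beta^2\,n^{15/16}\bigr\}.
$$

The main theorem of Eldan and Gross is the following.

**Theorem A** ([5, Theorem 10]). *There is a probability measure $\rho$ on $[0,1]^n$ with*

$$
W(\nu,\mu_\rho)\le80\,C_\beta\,n^{15/16}\qquad\text{and}\qquad\rho(\mathcal X_f)\ge1-80\,C_\beta\,n^{-1/16}.
$$

They combine it with random projections and nets to obtain block models.

**Theorem B** ([5, Theorem 14 and Corollary 15]). *Fix the graphs $H_r$, the weights $\beta_r$ and $\delta>0$. There is a $q$, independent of $N$, with the following properties.*

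1. *Every $p\in\mathcal X_f$ is within $\ell_1$-distance $\delta n+5000\,C_\beta^2n^{15/16}$ of a block vector with $q$ communities.*
2. *$W(\nu,\mu_\rho)\le\delta n$ for some $\rho$ supported on block vectors with $q$ communities.*

These results followed the cut-metric description of dense exponential random graphs by Chatterjee and Diaconis [3]. The original proof of Theorem A spans three papers. Eldan [4] decomposes a measure into tilts using a diffusion, and bounds the Gaussian width of the gradients of subgraph counts. Eldan and Gross [6] show that the resulting components are approximate fixed points, and [5] verifies the remaining hypotheses.

The simplest alternative we know is due to Austin [1], who proves an analogue for general low-complexity Gibbs measures. He partitions the cube using a covering of the set of gradients. He then combines the chain rule for relative entropy, the Gibbs variational principle, Han's inequality and Marton's transportation inequality. Applying this to graphs requires a separate covering estimate.

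Sharper bounds are known in restricted regimes, where one can compare with a single Erdős–Rényi graph. Reinert and Ross [11] obtain distance $O(N^{3/2})$ at high temperature. Winstein [13] obtains $\Theta(N^{3/2})$ for the non-critical phases of nondegenerate ferromagnetic models. These proofs rest on mixing properties of the Glauber dynamics.

### 1.3 What is new

Put

$$
B=\sum_r|\beta_r|\,m_r(m_r-1),\qquad A=\sum_r|\beta_r|\,m_r\binom{h_r}2,\qquad\varepsilon=\frac B{\sqrt N}.
$$

**Theorem 1.** *Let $N\ge6$, and let $\rho$ be the law of $\Phi(X)$ for $X\sim\nu$. Then*

$$
\text{(a)}\quad W(\nu,\mu_\rho)\le\frac{\varepsilon n}2,\qquad\qquad
\text{(b)}\quad\int\|p-\Phi(p)\|_1\,d\rho(p)\le\Bigl(1+\frac B4\Bigr)\varepsilon n .
$$

**Theorem 2.** *For every $N$ and every integer $k\ge2$:*

*(a) For each $x\in[0,1]^n$ there is a block vector $x^*\in[0,1]^n$ with $4^k$ communities such that $\|\Phi(x)-x^*\|_1\le An/(2\sqrt k)$.*

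*(b) $W(\nu,\mu_{\rho^*})\le An/\sqrt k$ for some $\rho^*$ supported on block vectors with $4^k$ communities.*

**Deduction of Theorems A and B.** Theorem A is vacuous for $N\le5$, so let $N\ge6$. We have $B\le C_\beta/12$, $1+B/4\le C_\beta$ and $\sqrt N\ge n^{1/4}$. Theorem 1 and Markov's inequality therefore give

$$
W(\nu,\mu_\rho)\le\frac{C_\beta\,n^{3/4}}{24},\qquad
1-\rho(\mathcal X_f)\le\frac{C_\beta^2\,n^{3/4}/12}{5000\,C_\beta^2\,n^{15/16}}=\frac{n^{-3/16}}{60000}.
$$

This proves Theorem A for all weights. Theorem B follows from Theorem 2 and the triangle inequality, with $k=2+\lceil4A^2/\delta^2\rceil$ and $q=4^k$. Both deductions have a factor of 2 to spare, so they also hold if $\|\cdot\|_1$ is summed over the full symmetric matrix. ∎

The main contribution is the proof of Theorem 1. It uses no entropy, stochastic calculus, covering, Gaussian width or mixing estimate, and it quotes no earlier result. The idea is that the fields $\partial_if$ need not concentrate under $\nu$. It is enough that they *barely move during one sweep* of the Gibbs sampler, and this follows from reversibility at every temperature.

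The individual ingredients have precedents.

- The vector $\Phi(X)$ is central in Chatterjee and Dembo [2], and the measures $\mu_{\Phi(x)}$ are the ones Austin [1] uses.
- Winstein [12, §6.2] resamples the edges one by one to couple a ferromagnetic phase with an Erdős–Rényi graph.
- Lemma 3 below applies the forward–backward martingale decomposition of Lyons and Zheng [8], as Naor, Peres, Schramm and Sheffield [9] did for reversible chains. Viewed as an inequality for products of projections, it is a relative of Gao's quantum union bound [7].
- The proof of Theorem 2 uses Maurey's sampling argument [10].

## 2. Two lemmas

Let $\mu$ be a strictly positive probability measure on $\{0,1\}^n$. Let $K_j$ be the kernel that resamples coordinate $j$ from its conditional law:

$$
K_j(x,y)=\frac{\mu(y)}{\mu(x^{j\to0})+\mu(x^{j\to1})}\quad\text{for }y\in\{x^{j\to0},x^{j\to1}\},
$$

and $K_j(x,y)=0$ otherwise. A *sweep* for $\mu$ is a Markov chain $X^0,\dots,X^n$ with $X^0\sim\mu$ whose $j$-th step uses $K_j$.

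**Lemma 3.** *In a sweep, $X^n\sim\mu$. Moreover, if $g:\{0,1\}^n\to\mathbb R$ satisfies $|\Delta_jg|\le c_j$ for all $j$, then for every $0\le k\le n$,*

$$
\mathbb E\,|g(X^k)-g(X^0)|\le\Bigl(\sum_jc_j^2\Bigr)^{1/2}.
$$

*Proof.* Since $\mu(x)K_j(x,y)=\mu(y)K_j(y,x)$, we have

$$
\mu(x^0)\prod_{j=1}^nK_j(x^{j-1},x^j)=\mu(x^n)\prod_{j=1}^nK_j(x^j,x^{j-1}).
$$

So $X^n\sim\mu$, and the reversed path $X^n,\dots,X^0$ is a Markov chain with kernels $K_n,\dots,K_1$.

The function $K_jg(x)=\sum_yK_j(x,y)g(y)$ does not depend on $x_j$. It therefore takes the same value at $X^{j-1}$ and at $X^j$. Call this value $M_j$. Telescoping gives

$$
g(X^k)-g(X^0)=\sum_{j=1}^k\bigl(g(X^j)-M_j\bigr)-\sum_{j=1}^k\bigl(g(X^{j-1})-M_j\bigr).
$$

Given $X^0,\dots,X^{j-1}$, the $j$-th term of the first sum has mean zero and takes two values at most $c_j$ apart. The terms of the first sum are thus martingale differences, hence orthogonal, with second moments at most $c_j^2/4$.

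The same holds for the second sum in reversed time, conditioning its $j$-th term on $X^n,\dots,X^j$. So each sum has $L^2$-norm, and hence $L^1$-norm, at most $\frac12(\sum_jc_j^2)^{1/2}$. ∎

The next lemma contains all that Theorem 1 needs about subgraph counts.

**Lemma 4.** *Let $N\ge6$. There is a symmetric matrix $(b_{ij})$ such that $|\Delta_j\partial_if|\le b_{ij}$ on $[0,1]^n$ and, for every $i$,*

$$
\sum_jb_{ij}=B,\qquad\sum_jb_{ij}^2\le\varepsilon^2 .
$$

*Consequently, $\|\nabla f(x)-\nabla f(y)\|_1\le B\|x-y\|_1$ for $x,y\in\{0,1\}^n$.*

*Proof.* Let $F_r=\phi_r(E(H_r))$ be the edge set of a random copy of $H_r$. Set $b_{ii}=0$ and

$$
b_{ij}=n\sum_r|\beta_r|\,\mathbb P(i\in F_r,\ j\in F_r)\qquad(i\ne j).
$$

Applying $\Delta_j\Delta_i$ to the monomial $\prod_{e\in F_r}x_e$ gives a number in $[0,1]$, which vanishes unless $i$ and $j$ are distinct elements of $F_r$. Since $N(N-1)=2n$, (1) gives $|\Delta_j\partial_if|\le b_{ij}$.

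The set $F_r$ contains $i$ with probability $m_r/n$, and in that case it contains exactly $m_r-1$ other pairs. Hence $\sum_jb_{ij}=B$.

By symmetry, $b_{ij}$ takes one value on the $2(N-2)$ pairs $j$ that share exactly one vertex with $i$, and one value on the $\binom{N-2}2$ pairs disjoint from $i$. Both classes have at least $N$ members. So $b_{ij}\le B/N$, and $\sum_jb_{ij}^2\le B^2/N=\varepsilon^2$.

Finally, flipping coordinate $j$ changes $\nabla f$ by at most $\sum_ib_{ij}=B$ in $\ell_1$-norm. ∎

## 3. Proof of Theorem 1

Take $X^0\sim\nu$ and uniform variables $U_1,\dots,U_n$ on $[0,1]$, all independent. Obtain $X^i$ from $X^{i-1}$ by setting coordinate $i$ to $\mathbf 1\{U_i\le\Phi_i(X^{i-1})\}$. This is a sweep for $\nu$. By Lemmas 3 and 4, $X^n\sim\nu$ and

$$
\mathbb E\,|\partial_if(X^k)-\partial_if(X^0)|\le\varepsilon\qquad\text{for all }i,k. \tag{3}
$$

Now use the same uniform variables to update all edges at once:

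$$
P=\Phi(X^0),\qquad Y_i=\mathbf 1\{U_i\le P_i\}.
$$

Then $P\sim\rho$. Given $X^0$, the graph $Y$ has law $\mu_P$, so $Y\sim\mu_\rho$.

**(a)** Coordinate $i$ is updated only at step $i$, and $U_i$ is independent of $(X^0,X^{i-1})$. By (2) and (3),

$$
\mathbb E\|X^n-Y\|_1=\sum_i\mathbb E\,|\Phi_i(X^{i-1})-\Phi_i(X^0)|\le\frac{\varepsilon n}2. \tag{4}
$$

So $(X^n,Y)$ is the required coupling.

**(b)** Since $P=\Phi(X^0)$, (2) and the triangle inequality give

$$
2\|P-\Phi(P)\|_1\le\|\nabla f(X^0)-\nabla f(X^n)\|_1+\|\nabla f(X^n)-\nabla f(Y)\|_1+\|\nabla f(Y)-\nabla f(P)\|_1 .
$$

The first term has mean at most $\varepsilon n$, by (3). The second has mean at most $B\varepsilon n/2$, by Lemma 4 and (4).

For the third term, condition on $X^0$, so that $P\in(0,1)^n$ is fixed and $Y\sim\mu_P$. A sweep for the product measure $\mu_P$ started at $Y$ ends at an independent copy $Y'$ of $Y$. Multilinearity gives $\mathbb E\,\partial_if(Y')=\partial_if(P)$. By Jensen's inequality and Lemmas 3 and 4,

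$$
\mathbb E\,|\partial_if(Y)-\partial_if(P)|\le\mathbb E\,|\partial_if(Y)-\partial_if(Y')|\le\varepsilon .
$$

So the third term has mean at most $\varepsilon n$. Altogether, $2\,\mathbb E\|P-\Phi(P)\|_1\le(2+B/2)\,\varepsilon n$. ∎

This completes the proof of the main theorem, Theorem A.

## 4. Block models: proof of Theorem 2

**(a)** For $S,T\subseteq[N]$, define $R^{S,T}\in[0,1]^n$ by

$$
R^{S,T}_{uv}=\tfrac12\bigl(\mathbf 1_S(u)\mathbf 1_T(v)+\mathbf 1_S(v)\mathbf 1_T(u)\bigr).
$$

We claim that $\nabla f(x)$ lies in the convex hull of the vectors $\pm AR^{S,T}$. By multilinearity, $\nabla f(x)$ is the $\mu_x$-average of $\nabla f$. It therefore suffices to prove the claim when $x$ is a graph.

Let $H$ have $h$ vertices and $m\ge1$ edges, and let $\operatorname{inj}(H,x)$ count the injective homomorphisms from $H$ to $x$. Then $\Delta_{uv}\operatorname{inj}(H,x)$ counts the injections that send one edge $ab$ of $H$ onto $uv$ and all other edges of $H$ to edges of $x$. Group these injections by the edge $ab$ and by their restriction $\psi$ to $H-\{a,b\}$, which is an injective homomorphism into $x$.

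Given $ab$ and $\psi$, let $S$ be the set of vertices outside the image of $\psi$ that are adjacent in $x$ to $\psi(c)$ for every neighbour $c\ne b$ of $a$. Define $T$ in the same way with $a$ and $b$ exchanged. These sets do not depend on $uv$, and the group $(ab,\psi)$ has exactly $2R^{S,T}_{uv}$ members.

Write $(N)_s=N(N-1)\cdots(N-s+1)$. We have shown that $\nabla\operatorname{inj}(H,x)$ is a sum of at most $m\,(N)_{h-2}$ vectors $R^{S,T}$. The coefficient of $\operatorname{inj}(H_r,\cdot)$ in $f$ is $\beta_rN(N-1)/(N)_{h_r}$, and for $N\ge h\ge2$,

$$
\frac{N(N-1)\,(N)_{h-2}}{(N)_h}=\frac N{N-h+2}\cdot\frac{N-1}{N-h+1}\le\binom h2 .
$$

So $\nabla f(x)$ is a linear combination of vectors $R^{S,T}$ whose coefficients have absolute sum at most $A$. This proves the claim.

By the claim, $\nabla f(x)=\mathbb EV$ for a random vector $V$ of the form $\pm AR^{S,T}$. Let $\bar V$ be the average of $k$ independent copies of $V$. Each coordinate of $\bar V$ has variance at most $A^2/k$, so some realization satisfies

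$$
\|\bar V-\nabla f(x)\|_1\le An/\sqrt k .
$$

The $2k$ sets in this realization cut $[N]$ into at most $4^k$ parts, and $\bar V$ is a block vector for this partition. So is $x^*=(1+\tanh\bar V)/2$, taken coordinatewise. As in (2), $\|\Phi(x)-x^*\|_1\le An/(2\sqrt k)$.

**(b)** If $N\le4^k$, every graph is a block vector with $4^k$ communities, and we take $\rho^*=\nu$.

Otherwise $N\ge\max\{6,k\}$. Since $B\le A$, we have $\varepsilon\le A/\sqrt k$. In the notation of Section 3, let $P^*=(X^0)^*$ be the block vector that part (a) assigns to $X^0$, and let $\rho^*$ be its law. Put $Y_i^*=\mathbf 1\{U_i\le P^*_i\}$. Then $Y^*\sim\mu_{\rho^*}$, and by (4) and part (a),

$$
\mathbb E\|X^n-Y^*\|_1\le\mathbb E\|X^n-Y\|_1+\mathbb E\|P-P^*\|_1\le\frac{\varepsilon n}2+\frac{An}{2\sqrt k}\le\frac{An}{\sqrt k}.\qquad∎
$$

## 5. Remarks

Nothing above depends on this section.

**Sparse graphs.** The weight of the single edge $K_2$ does not enter $B$. If the other weights are $O(\log N)$, both errors in Theorem 1 are $O(n^{3/4}\log^2n)$. This is negligible compared with the number of edges at densities much larger than $n^{-1/4}\log^2n$. The corresponding threshold in [5] is $n^{-1/16}$, up to logarithms.

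**The exponent $3/4$.** Suppose $B<2$. By multilinearity, the Lipschitz bound of Lemma 4 holds on all of $[0,1]^n$. So $\Phi$ is an $\ell_1$-contraction with ratio $B/2$. Its unique fixed point $p_0$ is constant by symmetry, and every probability measure $\rho$ satisfies

$$
W(\nu,\mu_{p_0})\le W(\nu,\mu_\rho)+\frac1{1-B/2}\int\|p-\Phi(p)\|_1\,d\rho(p).
$$

For the edge–triangle model with a small positive triangle weight, the left side is $\Theta(N^{3/2})=\Theta(n^{3/4})$ by [13, Theorem 1.1]. (The normalization in [13] multiplies our triangle weight by $1-2/N$. This moves the entries of $p_0$ by $O(1/N)$, and so moves $\mu_{p_0}$ by only $O(N)$ in $W$.) Hence no choice of $\rho$ makes both errors in Theorem 1 $o(n^{3/4})$ in general.

**Scope.** We use the pointwise bounds of Lemma 4 in place of a complexity hypothesis, so we do not reprove the general low-complexity theorems of [1, 4, 6]. Our explicit $\rho$ also differs from the mixture of small tilts described in [5, Remark 11]. That description is not part of Theorem A or B.
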